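# A short proof of Ševera's central reduction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ševera's central reduction theorem describes the symplectic leaves of the quotient of a split-symplectic quasi-Poisson manifold by a Lagrangian subalgebra. We prove it directly from the definitions. The non-degeneracy step, previously proved with Lagrangian relations, becomes two substitutions in a formula for a tangent vector. The same lemma proves the partial reduction theorem, whose proof was omitted in the original paper. It also shows that the transversality hypothesis is unnecessary in the split-symplectic case.

## 1. Statements and background

### Definitions

We follow [S]. Let $\mathfrak g$ be a finite-dimensional real Lie algebra with an invariant element $t\in S^2\mathfrak g$, also viewed as a map $t:\mathfrak g^*\to\mathfrak g$. Put
$$\phi(\xi,\eta,\zeta)=\tfrac14\langle\zeta,[t\xi,t\eta]\rangle .$$
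For a subspace $\mathfrak c\subset\mathfrak g$, let $\mathfrak c^\circ\subset\mathfrak g^*$ be its annihilator and let $\mathfrak c^\perp=t(\mathfrak c^\circ)$. Call $\mathfrak c$ *coisotropic* if $\mathfrak c^\perp\subset\mathfrak c$, and *Lagrangian* if $\mathfrak c^\perp=\mathfrak c$. Since $t$ is symmetric,
$$t\xi\in\mathfrak c\iff \xi\in(\mathfrak c^\perp)^\circ. \tag{1}$$

A *$\mathfrak g$-quasi-Poisson manifold* [AKM] is a manifold $M$ with a $\mathfrak g$-action $\rho$ and an invariant bivector field $\pi$ such that $\frac12[\pi,\pi]=\rho^{\otimes3}(\phi)$. Put
$$\sigma=\pi+\tfrac12\rho^{\otimes2}(t),\qquad T^{big}M=\rho(\mathfrak g)+\operatorname{im}\pi .$$

A *central pair* is an equivariant map $\mu=(\mu_L,\mu_R):M\to N_L\times N_R$, where $N_L$ and $N_R$ are $\mathfrak g$-manifolds with coisotropic stabilizers, such that
$$\sigma(\mu_L^*\gamma,\cdot)=0,\qquad \sigma(\cdot,\mu_R^*\delta)=0$$
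for all covectors $\gamma$ on $N_L$ and $\delta$ on $N_R$. It is *split-symplectic* if $t$ is non-degenerate, $T^{big}M=TM$, and the actions on $N_L$ and $N_R$ are transitive with Lagrangian stabilizers.

Submanifolds are injectively immersed, since orbits need not be embedded. A submanifold is *invariant* under a subalgebra $\mathfrak h$ if it is a union of $\mathfrak h$-orbits and the vector fields of $\mathfrak h$ are tangent to it. As in [S], "$M/\mathfrak h$ is a manifold" means that the $\mathfrak h$-orbits are the fibres of a surjective submersion $q$. The image of an invariant submanifold $Z$ is then a submanifold with tangent spaces $dq(T_xZ)$. Its charts come from small transversals to the orbits in $Z$.

### The theorems

Fix a central pair, a coisotropic subalgebra $\mathfrak c\subset\mathfrak g$, and $\mathfrak c$-invariant submanifolds $\mathcal O_L\subset N_L$ and $\mathcal O_R\subset N_R$. Put
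$$\mathcal O=\mathcal O_L\times\mathcal O_R,\qquad Z=\mu^{-1}(\mathcal O).$$
The main theorem of [S] is the following.

**Theorem A** (central reduction; [S, Theorems 1 and 2]). *Suppose that $\mu$ is transverse to $\mathcal O$ and that $M/\mathfrak c$ is a manifold.*

1. *The bivector $\pi$ descends to a Poisson structure on $M/\mathfrak c$, and $Z/\mathfrak c$ is a Poisson submanifold.*
2. *Suppose also that the pair is split-symplectic, $\mathfrak c$ is Lagrangian, and $\mathcal O_L,\mathcal O_R$ are $\mathfrak c$-orbits. Then $Z/\mathfrak c$ is symplectic, and each of its connected components is a symplectic leaf of $M/\mathfrak c$.*

It has an extension in which some symmetry survives.

**Theorem B** (partial reduction; [S, Theorems 3 and 4]). *Let $\mathfrak h$ be an ideal of $\mathfrak c$ containing $\mathfrak c^\perp$. Suppose that $\mu$ is transverse to $\mathcal O$ and that $M/\mathfrak h$, $\mathcal O_L/\mathfrak h$, $\mathcal O_R/\mathfrak h$ are manifolds.*

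1. *The quotient $M/\mathfrak h$ is $\mathfrak c/\mathfrak h$-quasi-Poisson, $Z/\mathfrak h$ is a quasi-Poisson submanifold, and $Z/\mathfrak h\to\mathcal O_L/\mathfrak h\times\mathcal O_R/\mathfrak h$ is a central pair.*
2. *If the original pair is split-symplectic, $\mathfrak h=\mathfrak c^\perp$, and $\mathcal O_L,\mathcal O_R$ are $\mathfrak c$-orbits, then the reduced pair is split-symplectic.*

We also prove a strengthening.

**Theorem C.** *Theorems A(2) and B(2) hold without the transversality hypothesis. In particular, in the setting of A(2), every symplectic leaf of $M/\mathfrak c$ is a component of some $Z/\mathfrak c$.*

### Previous proofs

The substance of Theorem A is the non-degeneracy in part 2. Ševera proves it through two propositions in the appendix of [S]. Let $V=T_x^*M$, and let $V_L,V_R$ be the left and right kernels of $\sigma$. His argument has four steps:

1. Embed $V$ in the quadratic space $V/V_L\oplus V/V_R\oplus\mathfrak g^*$, and count dimensions to show that the image is Lagrangian.
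2. Compose this Lagrangian relation with $\mathfrak c^\circ$, using the theorem that such compositions are Lagrangian.
3. Apply a separate proposition computing the kernel of a skew form on the resulting Lagrangian subspace.
4. Identify that kernel with the conormal space of $Z$, using that the fibres of $\mu_L,\mu_R$ are the left and right leaves.

Theorem B is stated in [S] with its proof omitted as similar.

Reduction for group-valued moment maps goes back to [AMM, AKM]. Li-Bland and Ševera proved that quasi-Poisson structures descend to quotients [LS1]. They also proved a general moment map reduction theorem using Courant algebroids and morphisms of Manin pairs [LS2, Theorem 1.1], which [S] recovers from central reduction.

Later treatments of related statements also use Dirac geometry. Bălibanu and Mayrand [BM] reduce along strong Dirac maps under a clean intersection hypothesis, and recover a special case of the reductions of Li-Bland and Ševera. Meinrenken and Tawfik [MT, §3.3] prove symplectic reduction at regular values of Manin pair moment maps using exact Courant morphisms. The simplest earlier proof of Theorem A that I know is Ševera's.

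### What is new

The new ingredient is the proof of the Lemma in §2, which replaces all four steps above. We write a vector tangent to $Z$ as $\rho(a)+\sigma(\cdot,\alpha)$. We then change $(a,\alpha)$ twice, once using $\mu_L$ and once using $\mu_R$, after which the vector visibly projects to a Hamiltonian one.

The proof of Theorem A uses no auxiliary quadratic space, dimension count, Lagrangian relation or Dirac structure. It also needs nothing about the left and right foliations. The same Lemma gives Theorems B and C. No result of [S] is used in the proofs.

## 2. Proof of Theorem A

Fix $x\in M$. For $\alpha\in T_x^*M$ put
$$L\alpha=\sigma(\cdot,\alpha),\qquad R\alpha=\sigma(\alpha,\cdot),\qquad j\alpha=t(\rho^*\alpha)\in\mathfrak g .$$
The definition of $\sigma$ gives
$$L\alpha=\pi(\cdot,\alpha)+\tfrac12\rho(j\alpha),\qquad L\alpha+R\alpha=\rho(j\alpha). \tag{2}$$

Let $\rho_L,\rho_R$ be the action maps at $\mu_L(x),\mu_R(x)$, and let $\mathfrak l,\mathfrak r$ be their kernels. Centrality says that $R\mu_L^*=0$ and $L\mu_R^*=0$. Transposing gives $d\mu_L\circ L=0$ and $d\mu_R\circ R=0$. Hence, by (2) and equivariance,
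$$d\mu\bigl(\rho(a)+L\alpha\bigr)=\bigl(\rho_L(a),\ \rho_R(a+j\alpha)\bigr). \tag{3}$$
Equivariance also gives $j\mu_L^*=t\rho_L^*$ and $j\mu_R^*=t\rho_R^*$, so
$$j(\operatorname{im}\mu_L^*)=\mathfrak l^\perp,\qquad j(\operatorname{im}\mu_R^*)=\mathfrak r^\perp. \tag{4}$$

We compare two subspaces of $T_xM$:
$$H_x=\{\rho(a)+L\alpha:\ a\in\mathfrak c,\ j\alpha\in\mathfrak c\},\qquad D_x=(d\mu)^{-1}\bigl(\rho_L(\mathfrak c)\times\rho_R(\mathfrak c)\bigr).$$

**Lemma.** *We have $H_x\subset D_x$, with equality if the pair is split-symplectic.*

*Proof.* The inclusion follows from (3). Suppose that the pair is split-symplectic, and let $v\in D_x$. Since $T^{big}M=TM$, by (2) we can write $v=\rho(a)+L\alpha$.

By (3), $a\in\mathfrak c+\mathfrak l$. Since $\mathfrak l=\mathfrak l^\perp$, (4) gives $\lambda\in\operatorname{im}\mu_L^*$ with $a-j\lambda\in\mathfrak c$. As $R\lambda=0$, we have $L\lambda=\rho(j\lambda)$. So replacing $(a,\alpha)$ by $(a-j\lambda,\alpha+\lambda)$ does not change $v$, and now $a\in\mathfrak c$.

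By (3) again, $j\alpha\in\mathfrak c+\mathfrak r$. Since $\mathfrak r=\mathfrak r^\perp$, (4) gives $\nu\in\operatorname{im}\mu_R^*$ with $j(\alpha-\nu)\in\mathfrak c$. As $L\nu=0$, replacing $\alpha$ by $\alpha-\nu$ does not change $v$. Thus $v\in H_x$. ∎

*Proof of Theorem A.* Let $q:M\to M/\mathfrak c$ be the projection. The invariant bivector $\pi$ descends to a bivector $\bar\pi$. For $\xi,\eta,\zeta\in\mathfrak c^\circ$ we have $[t\xi,t\eta]\in\mathfrak c$, so $\phi(\xi,\eta,\zeta)=0$. Thus $[\pi,\pi]$ vanishes on covectors pulled back by $q$, and $\bar\pi$ is Poisson.

By (1),
$$j\alpha\in\mathfrak c\iff\alpha\text{ annihilates }\rho(\mathfrak c^\perp). \tag{5}$$
So every $\alpha=q^*\beta$ satisfies $j\alpha\in\mathfrak c$, and then $\bar\pi(\cdot,\beta)=dq(L\alpha)$ by (2). For $x\in Z$, transversality gives $T_xZ=(d\mu)^{-1}(T_{\mu(x)}\mathcal O)$, which contains $D_x$. Therefore
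$$\operatorname{im}\bar\pi_{q(x)}\ \subset\ dq(H_x)\ \subset\ dq(D_x)\ \subset\ T_{q(x)}(Z/\mathfrak c). \tag{6}$$
This proves part 1.

In part 2, each hypothesis turns one inclusion of (6) into an equality. The first is an equality by (5), because $\mathfrak c^\perp=\mathfrak c$. The second is an equality by the Lemma. The third is an equality because $\mathcal O_L,\mathcal O_R$ are orbits. So $Z/\mathfrak c$ is symplectic, and its components are open subsets of symplectic leaves.

To see that they are whole leaves, lift a Hamiltonian trajectory of a function $f$ locally to an integral curve of $L(q^*df)$. By (3), along this curve $\mu_L$ is constant and $\mu_R$ follows a time-dependent vector field of the $\mathfrak c$-action. Neither leaves its $\mathfrak c$-orbit, so $Z/\mathfrak c$ is a union of leaves. ∎

## 3. Proof of Theorem B

Non-degeneracy again comes from the Lemma. The remaining work is to check that the structures descend. Let $q:M\to Q=M/\mathfrak h$ be the projection, and put $\bar{\mathfrak g}=\mathfrak c/\mathfrak h$, so that $\bar{\mathfrak g}^*=\mathfrak h^\circ/\mathfrak c^\circ$.

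**The quotient** (cf. [LS1]). We have $t(\mathfrak c^\circ)\subset\mathfrak h$ by hypothesis, and $t(\mathfrak h^\circ)\subset\mathfrak c$ by (1). So $t$ induces a symmetric invariant map $\bar t:\bar{\mathfrak g}^*\to\bar{\mathfrak g}$. The formula for $\phi$ shows that its restriction to $\mathfrak h^\circ$ induces the corresponding tensor $\bar\phi$.

The bivector $\pi$ descends to $\bar\pi$ on $Q$. Since $\mathfrak h$ is an ideal, the $\mathfrak c$-action descends to an action $\bar\rho$ of $\bar{\mathfrak g}$ preserving $\bar\pi$. For a covector $\beta$ on $Q$, the element $\rho^*q^*\beta\in\mathfrak h^\circ$ represents $\bar\rho^*\beta$. Evaluating the quasi-Poisson identity and the definition of $\sigma$ on covectors $q^*\beta$ therefore gives
$$\tfrac12[\bar\pi,\bar\pi]=\bar\rho^{\otimes3}(\bar\phi),\qquad \bar\sigma=q_*\sigma .$$

**The submanifold.** By (5), every $\alpha=q^*\beta$ satisfies $j\alpha\in\mathfrak c$. So for $x\in Z$, as in (6),
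$$T^{big}_{q(x)}Q\ \subset\ dq(H_x)\ \subset\ dq(D_x)\ \subset\ T_{q(x)}(Z/\mathfrak h). \tag{7}$$
Hence $Z/\mathfrak h$ is a quasi-Poisson submanifold.

The vectors $L\alpha$ and $R\alpha=\rho(j\alpha)-L\alpha$ lie in $H_x\subset T_xZ$, and they project to $\bar\sigma(\cdot,\beta)$ and $\bar\sigma(\beta,\cdot)$. They are killed by $d\mu_L$ and $d\mu_R$ respectively. So the induced equivariant maps to $\mathcal O_L/\mathfrak h$ and $\mathcal O_R/\mathfrak h$ satisfy the centrality conditions.

**The targets.** Let $y\in\mathcal O_L$ have stabilizer $\mathfrak l\subset\mathfrak g$. Its class in $\mathcal O_L/\mathfrak h$ has stabilizer
$$\bar{\mathfrak l}=\bigl(\mathfrak c\cap(\mathfrak l+\mathfrak h)\bigr)/\mathfrak h,$$
which is the image of $\mathfrak l\cap\mathfrak c$ in $\bar{\mathfrak g}$. The annihilator of $\bar{\mathfrak l}$ is $\bigl(\mathfrak c^\circ+(\mathfrak l^\circ\cap\mathfrak h^\circ)\bigr)/\mathfrak c^\circ$. Hence $\bar{\mathfrak l}^\perp$ is the image in $\bar{\mathfrak g}$ of the first term of
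$$t(\mathfrak l^\circ\cap\mathfrak h^\circ)\ \subset\ \mathfrak l^\perp\cap\mathfrak c\ \subset\ \mathfrak l\cap\mathfrak c. \tag{8}$$
So $\bar{\mathfrak l}$ is coisotropic. The same argument applies to $\mathcal O_R$, and part 1 follows.

**The split-symplectic case.** Under the hypotheses of part 2, the three inclusions in (7) are equalities, by (5), the Lemma, and the orbit hypothesis respectively. Thus $T^{big}(Z/\mathfrak h)=T(Z/\mathfrak h)$.

By (1), $\mathfrak h^\circ=t^{-1}(\mathfrak c)$. Since $t$ is invertible, $\bar t$ is onto, hence non-degenerate. The same identity, together with $\mathfrak l^\perp=\mathfrak l$, makes both inclusions in (8) equalities. So the stabilizers on the reduced targets are Lagrangian. The actions on them are transitive because $\mathcal O_L,\mathcal O_R$ are $\mathfrak c$-orbits. ∎

## 4. Proof of Theorem C

This section is not needed for Theorems A and B. Assume that the pair is split-symplectic, that $\mathcal O_L,\mathcal O_R$ are $\mathfrak c$-orbits, and that $Q=M/\mathfrak c^\perp$ is a manifold, with projection $q$.

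Transversality was used only to know that the fibre product $Z=M\times_{N_L\times N_R}\mathcal O$ is a manifold with $T_xZ=D_x$. We show that this is automatic, using the composition-of-flows charts familiar from the orbit theorem [Su].

Fix $x\in Z$ and put $k=\dim D_x$. Choose a neighbourhood $\mathcal O'$ of $\mu(x)$ in $\mathcal O$ that is the zero set of independent functions $g_1,\dots,g_r$ on an open subset of $N_L\times N_R$. The covectors $d(g_i\circ\mu)_x$ have common kernel $D_x$, so we can select $\dim M-k$ of them that are independent. Near $x$, the selected functions cut out a $k$-dimensional submanifold $Y$ that contains $\mu^{-1}(\mathcal O')$ and has $T_xY=D_x$.

By (5) and the Lemma, $D_x=H_x$ is spanned by the values of the vector fields $\rho(a)$ and $L(q^*df)$, where $a\in\mathfrak c$ and $f\in C^\infty(Q)$. Choose $k$ of these fields whose values form a basis, and let $\varphi^1,\dots,\varphi^k$ be their flows. The map
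$$F(s_1,\dots,s_k)=\varphi^1_{s_1}\circ\dots\circ\varphi^k_{s_k}(x)$$
embeds a small $k$-ball in $M$. By (3), the image under $\mu$ of each flow line follows a time-dependent vector field of the $\mathfrak c\oplus\mathfrak c$-action. Such fields are tangent to $\mathcal O'$. So, after shrinking the ball, near $x$ we have
$$\operatorname{im}F\ \subset\ \mu^{-1}(\mathcal O')\ \subset\ Y .$$
Both ends are $k$-dimensional submanifolds, so all three sets agree near $x$. The sets $\mu^{-1}(\mathcal O')$ are open in the fibre product, so they give the required charts.

Finally, $k$ does not depend on $x\in Z$. Let $\mathfrak g_x$ be the stabilizer of $x$. Then $\operatorname{im}j=\mathfrak g_x^\perp$, and this space contains $\mathfrak l+\mathfrak r$ by (4). Consider the map induced by $d\mu$ to the normal space of $\mathcal O$,
$$T_xM\longrightarrow\mathfrak g/(\mathfrak c+\mathfrak l)\oplus\mathfrak g/(\mathfrak c+\mathfrak r).$$
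Its kernel is $D_x$. By (3), taking the difference of the two components identifies its cokernel with $\mathfrak g/(\mathfrak c+\mathfrak g_x^\perp)$. This has dimension $\dim(\mathfrak c^\perp\cap\mathfrak g_x)$, which is constant because the $\mathfrak c^\perp$-orbits are the fibres of a submersion. ∎

The last computation shows what Theorem C adds: transversality at $x$ is equivalent to $\mathfrak c^\perp$ acting locally freely at $x$. For instance, take the three-holed sphere of [S, Example 2] with $G=U(n)$, restricted to irreducible pairs of holonomies. The quotient is a manifold, but the centre of $G$ acts trivially. Transversality therefore fails at every point, while Theorem C applies.
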